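\documentclass[a4paper,12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\fA}{\Vdash_{\bbA}}
\newcommand{\e}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\rv}[1]{[\![#1]\!]}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Probable isomorphisms from constant functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Farah and Vaccaro proved that, for discrete structures and for extremal models of a non-degenerate simplicial theory, $L^1(\Omega,M)\cong L^1(\Omega,N)$ holds exactly when the measure algebra of $\Omega$ forces the completions of $M$ and $N$ to be isomorphic. We give a short proof that uses neither the uniqueness of extremal decompositions nor the theory of randomizations. The discrete case comes down to adding the measures of finitely many disjoint sets, and the simplicial case to the Riesz decomposition property.
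\end{abstract}

\maketitle

\section{Introduction}

Non-isomorphic structures can become isomorphic in a generic extension, even when the forcing has the countable chain condition (\cite{BLS}, \cite{LS}). In the case of measure algebras, Farah and Vaccaro described this phenomenon in terms of the structure $L^1(\Omega,M)$ of $M$-valued random variables. Their setting is affine logic, which is due to Bagheri \cite{Bag} and whose theory of extremal models and direct integrals was developed by Ben Yaacov, Ibarluc\'ia and Tsankov \cite{BIT}. The purpose of this note is to give a simpler proof of their main result.

\begin{thm}[{\cite[Theorem 1]{FV}}]\label{T.main}
Let $\bbA$ be the measure algebra of a probability space $(\Omega,\mu)$. Assume that either $M$ and $N$ are discrete structures in the same language, or they are extremal models of the same simplicial theory. The following are equivalent.
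\begin{enumerate}
\item $L^1(\Omega,M)\cong L^1(\Omega,N)$.
\item $\bbA$ forces the completions of $M$ and $N$ to be isomorphic.
\end{enumerate}
\end{thm}

A discrete structure remains complete in every extension, so in that case (2) says that $\bbA$ forces $M\cong N$. No separability is assumed of the structures, the language or the measure algebra. In \cite{FV} the discrete structures are single-sorted and the theory is non-degenerate; we shall not need these two assumptions.

The substantial implication is from (1) to (2). The proof in \cite{FV}, the only one of which we are aware, rests on the uniqueness theorem for extremal decompositions \cite[Theorem 12.16]{BIT}. That theorem attaches to an isomorphism $\Phi$ of the $L^1$-structures an automorphism of $\bbA$, along which names are then transported. Discrete structures are brought into its scope by a second result, the affine reduction of complete classical theories \cite[\S 26]{BIT}.

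We use neither result, and we never construct an automorphism of $\bbA$. For $a\in M$, the image under $\Phi$ of the constant function $a$ is a random element of $N$, and we show that $a\mapsto\Phi a$ is already the generic isomorphism. To see this it is enough to examine simple functions. The type of a tuple of simple functions is a \emph{finite} convex combination of extreme types, so boundary measures are not needed. For discrete structures one does not even need types.

Reading off a random map from the images of constant functions is an idea found in Ibarluc\'ia's work \cite[\S 2.2]{Iba}, where the structure is separable and the automorphism is assumed to fix a sort for the probability space. The implication from (2) to (1) is proved essentially as in \cite{FV}, by identifying names with random variables. This identification goes back to Scott \cite{Sco} for real numbers; see also \cite{Jech85}, \cite{VV}.

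\subsection*{Summary of the paper}
Section \ref{S.prelim} fixes terminology, Section \ref{S.names} treats names, and Section \ref{S.proof} proves Theorem \ref{T.main}. Section \ref{S.remarks} comments on the hypotheses. Appendix \ref{S.app}, which is not used in the proof of Theorem \ref{T.main}, shows by a slightly longer argument that the theory need not be simplicial.

\section{Preliminaries}\label{S.prelim}

\subsection{Structures and $L^1$-structures}
A structure is a non-empty, bounded, complete metric space equipped with uniformly continuous functions and bounded, uniformly continuous predicates. It is \emph{discrete} if the metric and the predicates take only the values $0$ and $1$. An isomorphism is a surjection preserving the values of all atomic formulas, among them $d(x,y)$ and $d(F(\bar x),y)$ for function symbols $F$. Our notation is single-sorted, but all proofs apply unchanged when each variable carries a sort.

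The elements of $L^1(\Omega,M)$ are the measurable functions $\Omega\to M$ with separable range, modulo equality almost everywhere. Equivalently, they are the almost everywhere limits of \emph{simple} (measurable and finitely valued) functions. Function symbols act pointwise, while the metric and the predicates are integrated. The result is a structure in which the simple functions are dense. We identify $a\in M$ with the corresponding constant function. For a formula $\phi$ and a tuple $\bar f$ in $L^1(\Omega,M)$, we write $\rv{\phi(\bar f)}$ for the random variable $\omega\mapsto\phi^M(\bar f(\omega))$.

\subsection{Affine logic}
This subsection is not needed for discrete structures. \emph{Affine formulas} are built from atomic formulas and the constant $1$ using real linear combinations, $\sup$ and $\inf$. The next lemma is the easy case, that of a constant field, of \cite[Theorem 8.11]{BIT}.

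\begin{lemma}\label{L.Los}
If $\phi$ is an affine formula, then $\phi^{L^1(\Omega,M)}(\bar f)=\int\rv{\phi(\bar f)}\,d\mu$ for all $\bar f$.
\end{lemma}

\begin{proof}
We use induction on $\phi$; only the step $\phi=\sup_y\psi(\bar x,y)$ needs an argument. Both sides are continuous in $\bar f$, so we may take $\bar f$ simple. The left side is $\sup_g\int\rv{\psi(\bar f,g)}\,d\mu$, which is at most the right side. For the reverse inequality, on each of the finitely many level sets of $\bar f$ let $g$ be a constant that attains the supremum in $M$ up to $\e$.
\end{proof}

Given an affine theory $T$, let $S_n(T)$ be the set of linear functionals $p$ on the affine formulas in $n$ variables such that $p(1)=1$, and $p(\phi)\geq0$ whenever $\phi\geq 0$ in all models of $T$. With the topology of pointwise convergence this is a compact convex set. An $n$-tuple $\bar a$ in a model $M$ of $T$ has the \emph{type} $\tp(\bar a)\colon\phi\mapsto\phi^M(\bar a)$. The model $M$ is \emph{extremal} if every such type is an extreme point of $S_n(T)$.

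The theory is \emph{simplicial} if each $S_n(T)$ is a Choquet simplex, which means that its linear span, ordered by the cone $\bbR_{\geq0}S_n(T)$, is a vector lattice (\cite[\S 10]{Phe}). We use this only through the \emph{Riesz decomposition property} of vector lattices: if $0\leq q\leq s_1+\dots+s_k$ and all $s_i\geq0$, then $q=q_1+\dots+q_k$ with $0\leq q_i\leq s_i$. (Take $q_1=q\wedge s_1$ and continue with $q-q_1$.)

\subsection{Forcing with measure algebras}
We identify a measurable set with its class in $\bbA$, and we write $\|\psi\|\in\bbA$ for the Boolean value of a sentence $\psi$ of the forcing language. Antichains in $\bbA$ are countable. We use two standard facts from \cite[Chapter 14]{Jech}: names can be mixed along an antichain, and if $\fA\exists x\,\psi(x)$ then $\fA\psi(\dot x)$ for some name $\dot x$ (the \emph{maximum principle}).

Let $M^*$ be a name for the completion of $\check M$, with all symbols extended by uniform continuity. Let $M^\bbA$ be the set of names for elements of $M^*$, two names being identified when they are forced to be equal.

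\section{Names as random variables}\label{S.names}

The following is a version of \cite[Lemma 3.1]{FV}. Its proof becomes short if one approximates uniformly, by countably valued functions.

\begin{lemma}\label{L.names}
For every structure $M$ there is a bijection $f\mapsto\dot f$ from $L^1(\Omega,M)$ onto $M^\bbA$ that sends each constant $a$ to $\check a$ and satisfies
\begin{equation}\label{eq.names}
\|\phi^{M^*}(\dot f_1,\dots,\dot f_n)<r\|=\{\rv{\phi(f_1,\dots,f_n)}<r\}
\end{equation}
for all atomic formulas $\phi$ and all $r\in\bbQ$.
\end{lemma}

\begin{proof}
For countably valued $f$, let $\dot f$ be the name that $\{f=a\}$ forces to equal $\check a$, for each value $a$. Since antichains are countable, every name for an element of $\check M$ arises in this way. For such functions \eqref{eq.names} holds, both sides being the union of the sets $\{\bar f=\bar a\}$ with $\phi^M(\bar a)<r$.

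Equip $L^1(\Omega,M)$ and $M^\bbA$ with the uniform metrics
\[
\esssup\,\rv{d(f,g)}\qquad\text{and}\qquad\inf\{r\in\bbQ:\ \fA d(\dot x,\dot y)<r\}.
\]
The first space is complete, and the countably valued functions are dense in it because ranges are separable. Since $M^*$ is forced to be complete with $\check M$ dense, the maximum principle shows that the second space is complete and that the names for elements of $\check M$ are dense in it. By \eqref{eq.names} for $\phi=d$, our map is an isometry between these dense sets. It therefore extends to a surjective isometry.

Given an arbitrary $\bar f$ and a rational $\delta>0$, uniform continuity of $\phi$ provides a countably valued $\bar s$ such that replacing $\bar f$ by $\bar s$ changes $\phi$ by less than $\delta$, both almost everywhere and in the extension. By \eqref{eq.names} for $\bar s$ and $r-\delta$, each side of \eqref{eq.names} for $\bar f$ and $r-2\delta$ lies below the other side for $\bar f$ and $r$. Now let $\delta\to0$.
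\end{proof}

\section{Forced isomorphisms and isomorphisms of $L^1$-structures}\label{S.proof}

\subsection{From forced isomorphisms to $L^1$-structures}
This direction holds for all structures, as in \cite[Theorem 4.1]{FV}.

\begin{proof}[Proof of Theorem \ref{T.main}, $(2)\Rightarrow(1)$]
By the maximum principle there is a name for an isomorphism $M^*\to N^*$, and it induces a bijection $M^\bbA\to N^\bbA$. Lemma \ref{L.names} turns this into a bijection $\Phi\colon L^1(\Omega,M)\to L^1(\Omega,N)$. If $\phi$ is atomic, then \eqref{eq.names} gives $\{\rv{\phi(\bar f)}<r\}=\{\rv{\phi(\Phi\bar f)}<r\}$ in $\bbA$ for every $r\in\bbQ$. Hence $\rv{\phi(\bar f)}=\rv{\phi(\Phi\bar f)}$ almost everywhere. Integrating, we see that $\Phi$ is an isomorphism.
\end{proof}

\subsection{From $L^1$-structures to forced isomorphisms}\label{S.hard}
The next proposition takes the place of the uniqueness theorem.

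\begin{proposition}\label{P.key}
Let $M$ and $N$ be as in Theorem \ref{T.main}, and let $\Phi\colon L^1(\Omega,M)\to L^1(\Omega,N)$ be an isomorphism.
\begin{enumerate}
\item[(a)] If $\phi$ is atomic and $\bar a$ is a tuple in $M$, then $\rv{\phi(\Phi\bar a)}=\phi^M(\bar a)$ almost everywhere.
\item[(b)] If $f$ is a simple function whose distinct values are $a_1,\dots,a_k$, then for almost every $\omega$ there is $i$ such that $\Phi f(\omega)=\Phi a_i(\omega)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof for discrete structures]
The random variable $\rv{\phi(\Phi\bar a)}$ is $\{0,1\}$-valued and its integral $\phi^M(\bar a)$ is $0$ or $1$. This gives (a). In particular the $\Phi a_i$ are pairwise distinct almost everywhere, so the sets $\{\Phi f=\Phi a_i\}$ are disjoint modulo null sets. Their measures are
\[
1-d(\Phi f,\Phi a_i)=1-d(f,a_i)=\mu\{f=a_i\},
\]
and these add up to $1$. This gives (b).
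\end{proof}

\begin{proof}[Proof for extremal models of a simplicial theory $T$]
Let $\bar f$ be an $n$-tuple of simple functions, let $p_1,\dots,p_k\in S_n(T)$ be the types of its values, and put $\bar g=\Phi\bar f$. We claim that
\begin{equation}\label{eq.claim}
\tp(\bar g(\omega))\in\{p_1,\dots,p_k\}\quad\text{for almost every }\omega.
\end{equation}
For a non-null set $B$, define $p_B\in S_n(T)$ by
\begin{equation}\label{eq.pB}
p_B(\phi)=\frac1{\mu(B)}\int_B\rv{\phi(\bar g)}\,d\mu .
\end{equation}
Since $\Phi$ preserves formulas, Lemma \ref{L.Los} gives $p_\Omega=\sum_i\lambda_ip_i$, where the $\lambda_i$ are the measures of the level sets of $\bar f$. As $\mu(B)p_B\leq p_\Omega$, the Riesz decomposition property yields $\mu(B)p_B=\sum_iq_i$ with $0\leq q_i\leq\lambda_ip_i$. Because $M$ is extremal, $p_i$ is extreme, and so $q_i$ is a multiple of $p_i$. Thus every $p_B$ lies in the compact set $K=\operatorname{conv}\{p_1,\dots,p_k\}$.

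The range of $\bar g$ is separable, hence Lindel\"of, so the union of all open sets with null preimage under $\bar g$ has null preimage. Therefore, for almost every $\omega$, the preimages $B_j$ of the balls of radius $1/j$ around $\bar g(\omega)$ are all non-null. Formulas are continuous on $N^n$, so $p_{B_j}\to\tp(\bar g(\omega))$, and this type belongs to $K$. Because $N$ is extremal, it is an extreme point, and hence one of the $p_i$. This proves \eqref{eq.claim}.

For (a), apply \eqref{eq.claim} to the constant tuple $\bar a$. For (b), apply it to $(f,a_1,\dots,a_k)$. The values of this tuple are the $(a_i,a_1,\dots,a_k)$, and the type of the $i$-th one, in variables $x,y_1,\dots,y_k$, vanishes on $d(x,y_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.main}, $(1)\Rightarrow(2)$]
Fix an isomorphism $\Phi\colon L^1(\Omega,M)\to L^1(\Omega,N)$. Let $\dot\Psi$ be a name for the function $\check M\to N^*$ that sends $\check a$ to the element which Lemma \ref{L.names} associates with $\Phi a$. By (a) and \eqref{eq.names}, $\dot\Psi$ is forced to preserve all atomic formulas. It is therefore forced to extend to an embedding of $M^*$ into $N^*$. The range of this embedding is complete, so it suffices to show that it is forced to be dense.

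Fix $b\in N$, a rational $\e>0$ and a non-null set $B$. Since $\Phi$ is a surjective isometry, there is a simple $f$ with $d(\Phi f,b)<\e\mu(B)$. Then $\rv{d(\Phi f,b)}<\e$ on a non-null subset of $B$. By (b), there is $a\in M$ such that
\[
B\cap\{\rv{d(\Phi a,b)}<\e\}
\]
is non-null. By \eqref{eq.names}, this condition forces $d(\dot\Psi(\check a),\check b)<\e$. As $B$ was arbitrary, it is forced that $\check b$ is within $\e$ of the range of $\dot\Psi$. This holds for all $b$ and $\e$, and $\check N$ is dense in $N^*$, so the proof is complete.
\end{proof}

\section{Concluding remarks}\label{S.remarks}

Some hypothesis on $M$ and $N$ is needed in Theorem \ref{T.main}. Take $M=\{0,1\}$ and $N=\{0,1\}^2$ in the empty language, with the normalized Hamming metrics. Cutting $[0,1]$ in half shows that $L^1([0,1],M)\cong L^1([0,1],N)$, although $M$ and $N$ have different finite cardinalities.

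Proposition \ref{P.key} says much less than \cite[Theorem 12.16]{BIT}, which applies to arbitrary measurable fields of extremal models. The shortcut is available because in a constant field the finitely valued sections are dense. The final step of the proof does not even need all of (b), since an approximate form of it would do. We exploit this in the appendix.

\appendix

\section{Theories that are not simplicial}\label{S.app}

We use a classical fact (\cite[Propositions 3.1 and 4.5]{Phe}). If $q$ is an extreme point of a compact convex subset $S$ of a locally convex space, $h\colon S\to\bbR$ is continuous and $\e>0$, then there is a function $\theta$, the sum of a constant and a continuous linear functional, such that $\theta\geq h$ on $S$ and $\theta(q)<h(q)+\e$. When $S=S_n(T)$, such a function is the evaluation at an affine formula.

\begin{theorem}
The equivalence in Theorem \ref{T.main} holds for any two extremal models $M$ and $N$ of an arbitrary affine theory.
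\end{theorem}

\begin{proof}
Only $(1)\Rightarrow(2)$ needs proof. Fix an isomorphism $\Phi$ and write $f'$ for $\Phi f$. For a tuple $\bar a$ in $M$, define $p_B$ by \eqref{eq.pB} with $\bar g=\bar a'$. Then $\mu(B)p_B\leq\tp(\bar a)$, so $p_B=\tp(\bar a)$ for every non-null $B$, by extremality. Hence (a) of Proposition \ref{P.key} holds for all affine formulas. In place of (b) we prove the following, which suffices for the density argument in \S\ref{S.hard} (with $2\e$ instead of $\e$).
\begin{enumerate}
\item[(b$'$)] If $f$ is simple, $C$ is non-null and $\eta>0$, then there is $m\in M$ such that $\rv{d(f',m')}<\eta$ on a non-null subset of $C$.
\end{enumerate}

Let $f$ take the values $\bar a=(a_1,\dots,a_k)$ on the partition $A_1,\dots,A_k$, and put $\e=\eta/(3k)$. By separability there is $(b,\bar c)\in N^{1+k}$ such that the preimage under $(f',\bar a')$ of each of its neighbourhoods meets $C$ in a non-null set. Apply the fact above at the extreme type $\tp(b,\bar c)$ to $h(p)=\max_i|p(d(x,y_i))-d(b,c_i)|$. We get an affine formula $\theta$ such that, in $N$,
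\begin{equation}\label{eq.theta}
\theta(b,\bar c)<\e\quad\text{and}\quad\theta(x,\bar y)\geq|d(x,y_i)-d(b,c_i)|\ \text{ for all }x,\bar y,i.
\end{equation}
The set $B=C\cap\{\rv{\theta(f',\bar a')}<\e\}$ is non-null. By (a) for the formula $\inf_x\theta$, there is $m\in M$ with $\theta^M(m,\bar a)<\e$. By (a) for $\theta$, we have $\rv{\theta(m',\bar a')}<\e$ almost everywhere. Let $g\in L^1(\Omega,M)$ be such that $g'=m'$ on $B$ and $g'=f'$ off $B$.

Fix $i$, and obtain $u$ and $v$ from $f$ and $g$, respectively, by exchanging their values on $A_i$. Then $d(f,u)+d(u,g)=d(f,g)$, and the same holds with primes. So the triangle inequality for $f'(\omega),u'(\omega),g'(\omega)$ is an equality almost everywhere, which gives $u'=f'$ off $B$. Likewise $v'=f'$ off $B$. By Lemma \ref{L.Los},
\[
\theta(u,\bar a)+\theta(v,\bar a)=\theta(f,\bar a)+\theta(g,\bar a)
\]
in $L^1(\Omega,M)$. Applying $\Phi$, cancelling the integrals over $\Omega\setminus B$ and using $\theta^N\geq0$, we get $\int_B\rv{\theta(u',\bar a')}\,d\mu<2\e\mu(B)$. Now \eqref{eq.theta} yields
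\begin{align*}
\int_{A_i}\rv{d(g,f)}\,d\mu&=d(u,a_i)-d(f,a_i)=\int_B\bigl(\rv{d(u',a_i')}-\rv{d(f',a_i')}\bigr)\,d\mu\\
&\leq\int_B\bigl(\rv{\theta(u',\bar a')}+\rv{\theta(f',\bar a')}\bigr)\,d\mu<3\e\mu(B).
\end{align*}
Summing over $i$ gives $\int_B\rv{d(m',f')}\,d\mu=d(g,f)<\eta\mu(B)$, and (b$'$) follows.
\end{proof}

\begin{thebibliography}{BLS93}

\bibitem[Bag10]{Bag}
S.-M. Bagheri, \emph{A \L o\'s type theorem for linear metric formulas}, Math. Log. Q. \textbf{56} (2010), 78--84.

\bibitem[BLS93]{BLS}
J. T. Baldwin, M. C. Laskowski and S. Shelah, \emph{Forcing isomorphism}, J. Symbolic Logic \textbf{58} (1993), 1291--1301.

\bibitem[BIT24]{BIT}
I. Ben Yaacov, T. Ibarluc\'ia and T. Tsankov, \emph{Extremal models and direct integrals in affine logic}, arXiv:2407.13344.

\bibitem[FV25]{FV}
I. Farah and A. Vaccaro, \emph{Probably isomorphic structures}, arXiv:2507.01518.

\bibitem[Iba17]{Iba}
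T. Ibarluc\'ia, \emph{Automorphism groups of randomized structures}, J. Symbolic Logic \textbf{82} (2017), 1150--1179; arXiv:1605.00473.

\bibitem[Jec85]{Jech85}
T. Jech, \emph{Abstract theory of abelian operator algebras: an application of forcing}, Trans. Amer. Math. Soc. \textbf{289} (1985), 133--162.

\bibitem[Jec03]{Jech}
T. Jech, \emph{Set theory}, third millennium edition, Springer, 2003.

\bibitem[LS96]{LS}
M. C. Laskowski and S. Shelah, \emph{Forcing isomorphism II}, J. Symbolic Logic \textbf{61} (1996), 1305--1320.

\bibitem[Phe01]{Phe}
R. R. Phelps, \emph{Lectures on Choquet's theorem}, second edition, Lecture Notes in Math. 1757, Springer, 2001.

\bibitem[Sco67]{Sco}
D. Scott, \emph{A proof of the independence of the continuum hypothesis}, Math. Systems Theory \textbf{1} (1967), 89--111.

\bibitem[VV17]{VV}
A. Vaccaro and M. Viale, \emph{Generic absoluteness and boolean names for elements of a Polish space}, Boll. Unione Mat. Ital. \textbf{10} (2017), 293--319.

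\end{thebibliography}

\end{document}
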